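\documentclass[reqno]{amsart}
\usepackage[round]{natbib}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),ref=\roman*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title[A uniform gap for conservative update]{A uniform gap for the error of Count-Min sketches with conservative update}
\author{Claude}
\date{Autonomous unpublished manuscript}

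\begin{abstract}
We study the Count-Min sketch with conservative update, fed with a random stream of equally frequent keys. The keys form a hypergraph on the set of counters. We show that on every finite hypergraph each counter has a deterministic growth rate, as predicted by Fusy and Kucherov, and that these rates have a gap. The limiting relative error of a key is zero outside the $2$-core. Inside the $2$-core, it is at least a positive constant which depends only on the number $k$ of hash functions. The gap determines the order of the phase transition under random hashing. For $k\geq3$ the error is discontinuous at the peelability threshold, and the jump is caused by a single key. For $k=2$ it vanishes quadratically. The proof attaches a nearly critical queue to each key, and derives the gap from the fact that planar Brownian motion does not hit points.
\end{abstract}

\maketitle

\section{Introduction}

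\subsection{Conservative update}
Let $V$ be a finite set of \emph{counters}, and let $E$ be a finite family of nonempty subsets of $V$, called \emph{keys}. In applications, the elements of a key are the values of $k$ hash functions at a data item. Keys arrive one at a time, and $o_e(t)$ denotes the number of arrivals of $e$ up to time $t$. Each counter $v$ holds an integer $c_v(t)$, initially $0$, and $o_e(t)$ is estimated by
\begin{equation*}
  c_e(t):=\min_{v\in e}c_v(t).
\end{equation*}
The Count-Min sketch of \citet{CM05} increments all the counters of an arriving key. Under \emph{conservative update}, introduced by \citet{EV02} and also studied by \citet{CM03}, only those of its counters which attain the minimum are incremented. One still has $c_e(t)\geq o_e(t)$, and the error is never larger than with the original rule.

The counters now interact, which makes the error hard to analyse. We refer to \citet{BDLS12} for a fluid approximation, to \citet{BAN22} for upper bounds in terms of the key frequencies, and to \citet{BM24} for streams in which no key is repeated.

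\subsection{Peeling and phase transition}\label{ss:intro:peel}
The pair $H=(V,E)$ is a hypergraph. \emph{Peeling} $H$ means repeatedly deleting a key which has a counter shared with no other remaining key. The keys which are never deleted form the \emph{core}, or $2$-core, of $H$. A random $k$-uniform hypergraph with $n$ counters and $\lambda n$ keys acquires a core of linear size at a threshold $\lambda_k$, with $\lambda_2=1/2$, $\lambda_3\approx0.818$ and $\lambda_4\approx0.772$.

\citet{FK23a} discovered that peeling governs conservative update when all keys are equally frequent. They proved that the relative error of a typical key vanishes for $\lambda<\lambda_k$. They also proved that the average error is positive when $k=2$ and $\lambda>1/2$. That argument needs more keys than counters in the giant component, which for $k=3$ happens only beyond $\lambda\approx0.94$.

Their work leaves open what happens on the core. For a fixed hypergraph, they predicted that each counter has a deterministic growth rate, and that on sufficiently homogeneous cores this rate exceeds the arrival rate of a key \citep[Section~6]{FK23a}. They verified this for the duals of complete graphs. In simulations, they found an error close to $0.217$ on random $2$-regular $3$-uniform hypergraphs, which are the sparsest cores for $k=3$. They also saw a sharper transition for $k\geq3$ than for $k=2$, and suggested the sudden appearance of the core as its cause.

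In this article, we prove that the growth rates exist, and that every key of every core has a relative error bounded below by a constant depending only on $k$. This is Theorem~\ref{theo:gap}. The order of the phase transition follows, and is stated in Theorem~\ref{theo:order}.

\section{Notation and main results}

\subsection{Hypergraphs and cores}
Several keys may have the same set of counters, and $m:=|E|$ is the number of keys. We peel in rounds: $E_0:=E$, and $E_{r+1}$ is the set of $e\in E_r$ such that each counter of $e$ belongs to another key of $E_r$. The core is $E^\circ:=\bigcap_{r\geq0}E_r$. Two keys are adjacent if they intersect, and $\mathcal{N}_r(e)$ is the set of keys at distance at most $r$ from $e$.

An arrival of $e$ applies to the vector $c(t)=(c_v(t))_{v\in V}$ the map $T_e:\R^V\to\R^V$ given by
\begin{equation*}
  (T_ex)_v:=\max\Big(x_v,\,1+\min_{u\in e}x_u\Big)\quad\text{if } v\in e,\qquad (T_ex)_v:=x_v\quad\text{if } v\notin e.
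\end{equation*}
This map preserves the coordinatewise order and commutes with the addition of constants. It is therefore $1$-Lipschitz for the supremum norm $\|\cdot\|$. Since $x\leq T_ex\leq x+1$, inserting one arrival in a stream raises each counter, at all later times, by an amount between $0$ and $1$.

The estimate $c_e$ never decreases, and it increases by one at each arrival of $e$. Hence
\begin{equation}\label{eq:incr}
  \forall s\leq t,\qquad c_e(t)-c_e(s)\geq o_e(t)-o_e(s).
\end{equation}

\subsection{Streams}
Let $N\geq1$ be an integer. We give each key $e$ a number $o_e(N)$ of arrivals, placed at independent uniform times in $[0,N]$.

\begin{definition}[The three streams]\label{defi:streams}
In the \emph{Poisson stream}, the numbers $o_e(N)$ are independent Poisson variables with mean $N$. In the \emph{uniform stream}, they are obtained from $Nm$ independent uniform draws in $E$. In the \emph{balanced stream}, they are all equal to $N$.
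\end{definition}

The last two are the input models of \citet{FK23a}. We write $\Exp^{\Poi}$ for an expectation under the Poisson stream. The \emph{average error} is
\begin{equation*}
  \err_N(H):=\frac{1}{Nm}\sum_{e\in E}\big(c_e(N)-o_e(N)\big).
\end{equation*}
For the balanced stream it is the average of the relative errors. For the uniform stream it is the combined error of \citet{FK23b}.

\subsection{Random hypergraphs}
Fix $k\geq2$. List the $k$-element subsets of $\{1,\ldots,n\}$ in uniformly random order, and let $H_{n,m}$ be the hypergraph formed by the first $m$ of them. For $\lambda>0$, let $x(\lambda)$ be the largest root in $[0,1]$ of
\begin{equation}\label{eq:fixed}
  x=1-\exp(-k\lambda x^{k-1}),
\end{equation}
and set $\beta(\lambda):=x(\lambda)^k$. The peelability threshold is $\lambda_k:=\inf\{\lambda:\beta(\lambda)>0\}$. For $k\geq3$, the next result comes from \citet{Mol05}; see \citet[Propositions~1 and~2]{DGMMPR10} for this formulation. For $k=2$, see \citet{PW05}.

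\begin{proposition}[Size of the core]\label{prop:core}
If $\lambda\neq\lambda_k$, the proportion of keys of $H_{n,\lfloor\lambda n\rfloor}$ which lie in the core converges in probability to $\beta(\lambda)$ as $n\to\infty$.
\end{proposition}

A positive root of~\eqref{eq:fixed} satisfies $k\lambda x^{k-2}\geq1$. This bound for $k\geq3$, and a Taylor expansion for $k=2$, give
\begin{equation}\label{eq:beta}
\begin{aligned}
  &\beta(\lambda)\geq(k\lambda)^{-k/(k-2)} &&\text{for all }\lambda>\lambda_k, &&\text{if } k\geq3,\\
  &\beta(\lambda)\sim16(\lambda-1/2)^2 &&\text{as }\lambda\downarrow1/2, &&\text{if } k=2.
\end{aligned}
\end{equation}

\subsection{Statement of the main results}
The first theorem makes no assumption on the hypergraph beyond a bound on the size of its keys.

\begin{theorem}[Growth rates and uniform gap]\label{theo:gap}
For each $k\geq2$ there exist $\delta_k>0$ and $N_k<\infty$ such that the following holds, for every finite hypergraph whose keys have at most $k$ counters and for each of the three streams.
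\begin{enumerate}
  \item\label{it:rates} For each $v\in V$, $c_v(N)/N$ converges in $L^1$, as $N\to\infty$, to a constant $C_v$ which is the same for the three streams. We write $C_e:=\min_{v\in e}C_v$.
  \item\label{it:peeled} If $e\notin E^\circ$, then $C_e=1$.
  \item\label{it:gap} If $e\in E^\circ$, then $C_e\geq1+\delta_k$. More precisely,
  \begin{equation*}
    \forall N\geq N_k,\qquad \Prob\big(c_e(N)-o_e(N)<\delta_kN\big)\leq\exp(-\delta_kN).
  \end{equation*}
\end{enumerate}
\end{theorem}

Assertion~\eqref{it:peeled} is due to \citet[Lemma~5]{FK23a} and is included to complete the dichotomy. Assertions~\eqref{it:rates} and~\eqref{it:gap} confirm the predictions recalled in Subsection~\ref{ss:intro:peel}, with no homogeneity condition. If $H$ is a vertex-transitive core, the rates $C_v$ are moreover all equal, by symmetry.

By~\eqref{it:rates}, $\err_N(H)$ converges to the \emph{long-run error}
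\begin{equation*}
  \err_\infty(H):=\frac1m\sum_{e\in E}(C_e-1).
\end{equation*}
Because $\delta_k$ and $N_k$ do not depend on $H$, Theorem~\ref{theo:gap} can be applied to large random hypergraphs, however close they are to being peelable.

\begin{theorem}[Order of the phase transition]\label{theo:order}
Let $k\geq2$, and consider any of the three streams.
\begin{enumerate}
  \item\label{it:order} Let $\lambda\neq\lambda_k$ and $m=\lfloor\lambda n\rfloor$. When $n$ and $N$ tend to infinity, at arbitrary relative speeds,
  \begin{equation*}
    \delta_k\beta(\lambda)\leq\liminf\Exp[\err_N(H_{n,m})]\leq\limsup\Exp[\err_N(H_{n,m})]\leq(1+k\lambda)\beta(\lambda),
  \end{equation*}
  and $\Prob(\err_N(H_{n,m})\geq a)\to1$ for every $a<\delta_k\beta(\lambda)$.
  \item\label{it:jump} Let $k\geq3$, and let $m^*$ be the first $m$ for which $H_{n,m}$ has a nonempty core. Then $\err_\infty(H_{n,m})=0$ for $1\leq m<m^*$, and there exists $a_k>0$ such that
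  \begin{equation*}
    \lim_{n\to\infty}\Prob\big(\err_\infty(H_{n,m^*})\geq a_k\big)=1.
  \end{equation*}
\end{enumerate}
\end{theorem}

In view of~\eqref{eq:beta}, the transition is of first order for $k\geq3$: the error stays bounded away from zero as $\lambda\downarrow\lambda_k$. For $k=2$ the transition is continuous, with critical exponent $2$. The lower bound contains in particular the positivity of the error for all $\lambda>\lambda_k$, conjectured by \citet[Section~4.1]{FK23a}.

\begin{remark}[The gap is created by the noise]
Let $H$ be a cycle with $m$ keys, and let the keys arrive periodically in their cyclic order. Every $m-1$ arrivals raise all counters by exactly one, so the relative error converges to $1/(m-1)$. Thus there is no uniform gap for deterministic streams, and~\eqref{it:gap} of Theorem~\ref{theo:gap} cannot follow from an argument which ignores the order of the arrivals. Note also that deleting any one key of a connected $2$-regular hypergraph makes it peelable, and so changes every $C_e$ from at least $1+\delta_k$ to $1$.
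\end{remark}

\begin{remark}[Size of the constants]
On the dual of the complete graph with $k+1$ vertices, the relative error converges to $1/k$ \citep[Section~6]{FK23a}. Hence $\delta_k\leq1/k$, and the dependence on $k$ cannot be removed. Our proof gives no useful numerical value for $\delta_k$, and we do not determine its optimal order in $k$. Nor do we obtain a formula for the rates $C_v$ on the core.
\end{remark}

\subsection{Sketch of the proof and outline of the article}
Every key of the core has, at all times, a neighbour whose estimate is not larger than its own. We show that this constraint and~\eqref{eq:incr} force the estimates to keep up with a line of slope slightly larger than $1$.

To do so, we send the arrivals of each key into a queue served at rate $1+\eps$. The lag of $c_e(t)$ behind $(1+\eps)t$ is bounded by a sum along a path which runs backward in time, and which jumps to a neighbour whenever its current queue is empty. A jump contributes a positive term only if the neighbour's queue is empty too. Otherwise it contributes minus the length of that queue. For small $\eps$, two queues behave like a reflected planar Brownian motion, which avoids the origin. The negative terms then prevail by a margin large enough for a Peierls-type union bound over all paths.

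Section~\ref{s:queues} introduces the queues and proves the estimate on pairs of queues. Section~\ref{s:gap} constructs the path and proves the gap. Section~\ref{s:rates} proves the existence of the growth rates, by showing that the fluid limit is unique. Section~\ref{s:random} treats random hypergraphs. Two routine tools are gathered in Appendix~\ref{app}. Statements labelled `Proposition' are known or standard.

\section{The auxiliary queues}\label{s:queues}

\subsection{Definition}
Let $B\geq1$ be an integer, to be chosen later, and set $\eps:=B^{-1/2}$. In this section and the next, times are integers in $[0,N]$. We write $\xi_e(t):=o_e(t)-o_e(t-1)$.

The queue of the key $e$, started empty at time $s$, is defined by the recursion of \citet{Lin52}: $Q^s_e(s):=0$ and, for $t>s$,
\begin{equation*}
\begin{aligned}
  Q^s_e(t)&:=\big(Q^s_e(t-1)+\xi_e(t)-1-\eps\big)^+,\\
  u^s_e(t)&:=\big(1+\eps-Q^s_e(t-1)-\xi_e(t)\big)^+.
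\end{aligned}
\end{equation*}
The \emph{unused service} $u^s_e(t)$ lies in $[0,2]$ and vanishes when $Q^s_e(t)>0$. We omit the superscript when $s=0$. By construction,
\begin{equation}\label{eq:balance}
  Q_e(t)-Q_e(t-1)=\xi_e(t)-1-\eps+u_e(t).
\end{equation}
With $S_e(t):=o_e(t)-(1+\eps)t$, the recursion is solved by
\begin{equation}\label{eq:reflect}
  Q_e(t)=S_e(t)-\min_{0\leq j\leq t}S_e(j),\qquad \sum_{j=1}^tu_e(j)=-\min_{0\leq j\leq t}S_e(j).
\end{equation}
The recursion is monotone. Adding arrivals can only increase $Q^s_e$ and decrease $u^s_e$, and
\begin{equation}\label{eq:restart}
  \forall t>s,\qquad Q_e(t)\geq Q^s_e(t),\qquad u_e(t)\leq u^s_e(t).
\end{equation}

We cut time into the blocks $I_i:=\{iB+1,\ldots,(i+1)B\}$, $i\geq0$. On the block $I_i$ we use queues started one block earlier, so that distant blocks depend on disjoint sets of arrivals.

\begin{definition}[Weight of a pair of keys]\label{defi:W}
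Let $\eta>0$. For distinct keys $e,f$ and $i\geq1$ with $(i+1)B\leq N$, set $s=(i-1)B$ and
\begin{equation*}
  Y_i(e,f):=\eps\min_{t\in I_i}\big(Q^s_e(t)+Q^s_f(t)\big),\qquad U_i(f):=\eps\sum_{t\in I_i}u^s_f(t).
\end{equation*}
The \emph{weight} of $(e,f)$ on the block $I_i$ is
\begin{equation*}
  W_i(e,f):=U_i(f)\ind{Y_i(e,f)=0}-\eta\ind{Y_i(e,f)>\eta}.
\end{equation*}
\end{definition}

The weight depends only on the arrivals of $e$ and $f$ in $((i-1)B,(i+1)B]$, and it does not increase when arrivals are added. Under the Poisson stream, its law depends only on $B$ and $\eta$.

\subsection{Exponential moment of the weights}

\begin{lemma}[Two queues avoid the origin]\label{lem:corner}
For any $\mu>0$ and $\theta_0>0$, there exist $\eta>0$, $\theta\geq\theta_0$ and $B\geq1$ such that
\begin{equation*}
  \Exp^{\Poi}\big[\exp(\theta W_i(e,f))\big]\leq\mu.
\end{equation*}
\end{lemma}

\begin{proof}
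We work under the Poisson stream, take $i=1$, and write $Y,U,W$ for the variables of Definition~\ref{defi:W}.

\emph{Step~1.} By Donsker's theorem, as $B\to\infty$,
\begin{equation*}
  \big(\eps S_e(\lfloor B\tau\rfloor),\,\eps S_f(\lfloor B\tau\rfloor)\big)_{\tau\in[0,2]}
\end{equation*}
converges in law to a pair of independent Brownian motions with drift $-1$. By~\eqref{eq:reflect} and the continuous mapping theorem, $Y$ converges in law to
\begin{equation*}
  Y_\infty:=\min_{1\leq\tau\leq2}\big(\rho_1(\tau)+\rho_2(\tau)\big),
\end{equation*}
where $\rho_1,\rho_2$ are these Brownian motions minus their running minima. By Girsanov's theorem, the law of $(\rho_1,\rho_2)$ on $[0,2]$ is equivalent to the law obtained without drift. By L\'evy's theorem, the latter is the law of $(|w_1|,|w_2|)$, where $(w_1,w_2)$ is a standard planar Brownian motion. Almost surely, this motion does not visit the origin at any positive time (see \citealp{RY99} for these three facts). Hence $Y_\infty>0$ almost surely.

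We choose $\eta>0$ such that $\Prob(Y_\infty\leq\eta)\leq\mu/4$, and then $\theta\geq\theta_0$ such that $\exp(-\theta\eta)\leq\mu/4$. By the Portmanteau theorem,
\begin{equation}\label{eq:port}
  \limsup_{B\to\infty}\Prob(Y\leq\eta)\leq\mu/4,\qquad \lim_{B\to\infty}\Prob(Y=0)=0.
\end{equation}

\emph{Step~2.} By~\eqref{eq:reflect} and $\eps^2B=1$,
\begin{equation*}
  U\leq2+\eps\max_{0\leq t\leq2B}\big(t-o_f(t)\big).
\end{equation*}
For $z\geq0$ we have $\Exp[\exp(z(t-o_f(t)))]=\exp(t(z+\ee^{-z}-1))\leq\exp(tz^2/2)$. Doob's $L^2$ inequality, applied to the submartingale $\exp(\theta\eps(t-o_f(t)))$, therefore gives
\begin{equation}\label{eq:U}
  \Exp[\exp(2\theta U)]\leq4\exp(4\theta+4\theta^2)\qquad\text{for all }B.
\end{equation}

\emph{Step~3.} We distinguish the events $\{Y>\eta\}$, $\{0<Y\leq\eta\}$ and $\{Y=0\}$, and use the Cauchy--Schwarz inequality on the last one:
\begin{equation*}
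  \Exp[\exp(\theta W)]\leq\exp(-\theta\eta)+\Prob(Y\leq\eta)+\Exp[\exp(2\theta U)]^{1/2}\,\Prob(Y=0)^{1/2}.
\end{equation*}
By~\eqref{eq:port} and~\eqref{eq:U}, the right-hand side is at most $\mu$ for $B$ large enough.
\end{proof}

\section{The gap on the core}\label{s:gap}

This section is devoted to the following estimate.

\begin{lemma}[Speed on the core]\label{lem:speed}
There exists an integer $B\geq1$, depending only on $k$, with the following property. If all keys have at most $k$ counters, then for each of the three streams, each $e\in E^\circ$ and each $N\geq16B^{3/2}$,
\begin{equation*}
  \Prob\big(c_e(N)<(1+\eps/2)N\big)\leq\exp(2-\eps^2N),\qquad \eps=B^{-1/2}.
\end{equation*}
\end{lemma}

Subsection~\ref{ss:graph} reduces the core to a directed graph of bounded degree. Subsection~\ref{ss:path} proves a pathwise bound, and Subsection~\ref{ss:union} carries out the union bound.

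\subsection{A directed graph on the core}\label{ss:graph}
A counter which belongs to a key of the core belongs to at least two of them. For each such counter, arrange the keys of the core which contain it in a cyclic order, and draw an arc from each to its successor. After merging identical arcs, we obtain a deterministic directed graph $\mathcal{G}$ on $E^\circ$. It has no loops, and its in-degrees and out-degrees are at most $k$.

Let $e\in E^\circ$, let $v\in e$ satisfy $c_v(t)=c_e(t)$, and let $f$ be the successor of $e$ at $v$. Then $c_f(t)\leq c_v(t)$. This proves that
\begin{equation}\label{eq:nomin}
  \text{for all $e\in E^\circ$ and all $t$, there is an arc $(e,f)$ with $c_f(t)\leq c_e(t)$.}
\end{equation}
The rest of this section uses nothing about the sketch except~\eqref{eq:incr} and~\eqref{eq:nomin}.

\subsection{The backward path}\label{ss:path}
A \emph{cluster at $e$} is a set of arcs of $\mathcal{G}$, possibly empty, which together with the node $e$ forms a connected graph when orientations are ignored. A \emph{skeleton of length $J$ from $e$} is a sequence
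\begin{equation*}
  \sigma=(e_J,A_J,e_{J-1},\ldots,e_1,A_1,e_0),\qquad e_J=e,
\end{equation*}
in which $A_i$ is a cluster at $e_i$, and $e_{i-1}$ is either $e_i$ or an endpoint of an arc of $A_i$. Its size and weight are
\begin{equation*}
  |\sigma|:=\sum_{i=1}^J|A_i|,\qquad W(\sigma):=\sum_{i=1}^J\sum_{a\in A_i}W_i(a).
\end{equation*}

\begin{lemma}[Pathwise bound on the lag]\label{lem:path}
Let $e\in E^\circ$, $J\geq1$ and $T:=(J+1)B\leq N$. Then
\begin{equation*}
  (1+\eps)T-c_e(T)\leq2B+\frac1\eps\max_\sigma W(\sigma),
\end{equation*}
where the maximum is over the skeletons of length $J$ from $e$.
\end{lemma}

\begin{proof}
For $g\in E^\circ$, set $R_g(t):=(1+\eps)t-c_g(t)+Q_g(t)$. Then $R_g(0)=0$, and by~\eqref{eq:incr} and~\eqref{eq:balance},
\begin{equation}\label{eq:R}
  R_g(t)\leq R_g(t-1)+u_g(t).
\end{equation}
We define a path $\gamma$ backward in time from $\gamma(T):=e$. Suppose that $\gamma(t)=g$, with $t\geq1$.

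If $Q_g(t)>0$, we set $\gamma(t-1):=g$. In this case $u_g(t)=0$, so $R_g(t)\leq R_g(t-1)$.

If $Q_g(t)=0$, we use~\eqref{eq:nomin} to choose an arc $(g,f)$ with $c_f(t)\leq c_g(t)$. We set $\gamma(t-1):=f$, and say that the path \emph{jumps along $(g,f)$ at time $t$}. In this case, by~\eqref{eq:R},
\begin{equation*}
  R_g(t)\leq(1+\eps)t-c_f(t)=R_f(t)-Q_f(t)\leq R_f(t-1)+u_f(t)-Q_f(t).
\end{equation*}

Summing these inequalities over $t$ gives
\begin{equation}\label{eq:sum}
  (1+\eps)T-c_e(T)\leq R_e(T)\leq\sum_{\text{jump times }t}\big(u_{\gamma(t-1)}(t)-Q_{\gamma(t-1)}(t)\big).
\end{equation}
The block $I_0$ contributes at most $2B$ to this sum. For $1\leq i\leq J$, let $A_i$ be the set of arcs along which the path jumps during $I_i$. With $e_i:=\gamma((i+1)B)$ for $0\leq i\leq J$, these sets form a skeleton.

Fix an arc $(g,f)\in A_i$. Write $Y=Y_i(g,f)$ and $s=(i-1)B$, and let $\Sigma$ be $\eps$ times the total contribution to~\eqref{eq:sum} of the jumps along this arc during $I_i$. It remains to show that $\Sigma\leq W_i(g,f)$.

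If $Y=0$, then $\Sigma\leq\eps\sum_{t\in I_i}u_f(t)\leq U_i(f)$ by~\eqref{eq:restart}. Suppose now that $Y>0$. At each of the jump times $t$ under consideration, \eqref{eq:restart} gives $Q^s_g(t)=0$, and therefore
\begin{equation*}
  \eps Q_f(t)\geq\eps Q^s_f(t)\geq Y>0.
\end{equation*}
In particular $u_f(t)=0$. As there is at least one such time, $\Sigma\leq-Y\leq-\eta\ind{Y>\eta}$.
\end{proof}

A skeleton records which arcs are used in each block, but not when or how often. The number of skeletons of a given length and size is therefore bounded independently of $B$, which allows us to choose $B$ last.

\subsection{Proof of Lemma~\ref{lem:speed}}\label{ss:union}
Set $\chi:=8k$. Let $\eta$, $\theta$ and $B$ be given by Lemma~\ref{lem:corner} with
\begin{equation*}
  \mu:=(64k^2)^{-\chi},\qquad \theta_0:=8\chi.
\end{equation*}
They depend only on $k$. Let $N\geq16B^{3/2}$, $J:=\lfloor N/B\rfloor-1$ and $T:=(J+1)B$.

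\emph{Step~1.} We first treat one skeleton, by colouring the dependency graph and applying H\"older's inequality, as in \citet{Jan04}. An arc of $\mathcal{G}$ shares a node with at most $4k-2$ other arcs. The arcs can therefore be coloured with $4k$ colours so that two arcs of the same colour have no common node. Sort the pairs $(i,a)$ into $\chi$ classes, according to the parity of $i$ and the colour of $a$.

Within a class, the weights $W_i(a)$ depend on disjoint families of the variables $\xi_g(t)$. They are thus independent under the Poisson stream. H\"older's inequality over the $\chi$ classes yields, for every skeleton $\sigma$,
\begin{equation*}
  \Exp^{\Poi}\big[\exp(\theta W(\sigma)/\chi)\big]\leq\mu^{|\sigma|/\chi}=(64k^2)^{-|\sigma|}.
\end{equation*}
The variable $W(\sigma)$ depends on at most $2|\sigma|$ keys and does not increase when arrivals are added. By Proposition~\ref{prop:compare}~\eqref{it:monotone}, for each of the three streams,
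\begin{equation*}
  \Exp\big[\exp(\theta W(\sigma)/\chi)\big]\leq(16k^2)^{-|\sigma|}.
\end{equation*}

\emph{Step~2.} A cluster of $r$ arcs at a given node is the trace of a closed walk of length $2r$ from that node, with orientations ignored. There are at most $(2k)^{2r}$ such walks. The cluster has at most $r+1\leq2^r$ nodes. Given $e_i$, there are thus at most $(8k^2)^r$ choices of $(A_i,e_{i-1})$ with $|A_i|=r$. Consequently,
\begin{equation*}
  \sum_\sigma\Exp\big[\exp(\theta W(\sigma)/\chi)\big]\leq\Bigg(\sum_{r\geq0}\frac{(8k^2)^r}{(16k^2)^r}\Bigg)^J=2^J.
\end{equation*}
Since $\theta\geq8\chi$, Markov's inequality gives
\begin{equation*}
  \Prob\Big(\max_\sigma W(\sigma)>J/4\Big)\leq2^J\exp(-2J)\leq\exp(-J)\leq\exp(2-\eps^2N).
\end{equation*}

\emph{Step~3.} Suppose that $\max_\sigma W(\sigma)\leq J/4$. We have $J/\eps=\eps JB\leq\eps N$ and $T\geq N-B$. By Lemma~\ref{lem:path},
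\begin{equation*}
  c_e(N)\geq c_e(T)\geq(1+\eps)T-2B-\frac{\eps N}{4}\geq\Big(1+\frac{3\eps}{4}\Big)N-4B.
\end{equation*}
The condition on $N$ means that $4B\leq\eps N/4$, so $c_e(N)\geq(1+\eps/2)N$. \qed

\section{Existence of the growth rates}\label{s:rates}

\subsection{Uniqueness of the fluid limit}
In this subsection the keys arrive according to independent Poisson processes of rate $1$ on $[0,\infty)$, and $c^x(t)$ is the vector of counters started from $x\in\R^V$. For $L\geq1$, define
\begin{equation*}
  \Phi^L_t(x):=\frac1L\Exp\big[c^{Lx}(Lt)\big].
\end{equation*}
For products of random monotone maps which commute with constants, subadditivity classically gives the growth rates of the smallest and largest coordinates; see \citet{Vin97}. The next lemma reaches the other coordinates.

\begin{lemma}[Fluid limit]\label{lem:fluid}
For every finite hypergraph, every $x\in\R^V$ and every $t\geq0$, $\Phi^L_t(x)$ converges as $L\to\infty$.
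\end{lemma}

\begin{proof}
We argue by induction on $|V|$. We may assume $m\geq1$, since otherwise nothing moves.

\emph{Step~1: compactness.} The map $\Phi^L_0$ is the identity, each $\Phi^L_t$ commutes with the addition of constants, and
\begin{equation}\label{eq:lip}
  \|\Phi^L_t(x)-\Phi^L_s(y)\|\leq\|x-y\|+m|t-s|.
\end{equation}
One more arrival changes a counter by at most $1$. The Poincar\'e inequality for Poisson processes \citep[Theorem~18.7]{LP17} therefore bounds the variance of $c^x_v(t)$ by the mean number $mt$ of arrivals, so that
\begin{equation}\label{eq:conc}
  \Exp\big\|c^x(t)-\Exp[c^x(t)]\big\|\leq|V|\sqrt{mt}.
\end{equation}
By the Markov property, \eqref{eq:lip} and~\eqref{eq:conc},
\begin{equation*}
  \|\Phi^L_{t+s}(x)-\Phi^L_s(\Phi^L_t(x))\|\leq|V|\sqrt{mt/L}.
\end{equation*}
By the Arzel\`a--Ascoli theorem, every sequence $L\to\infty$ has a subsequence along which $\Phi^L$ converges locally uniformly in $(t,x)$. The limit is a semigroup which satisfies~\eqref{eq:lip} and commutes with constants. Let $\Phi$ and $\Phi'$ be two such limits. We must show that $\Phi=\Phi'$.

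\emph{Step~2: nonconstant states.} Let $x$ be nonconstant; this case does not occur if $|V|=1$. Let $V_1$ be the set of counters at which $x$ is minimal, let $V_2:=V\setminus V_1$, and let $h:=\min_{V_2}x-\min_Vx>0$.

Start the process from $Lx$. During the first $\lfloor Lh\rfloor$ arrivals, the counters of $V_1$ are, just before each arrival, at least one unit below those of $V_2$. An arrival of a key $e$ which meets $V_1$ thus acts as $T_{e\cap V_1}$. During these arrivals, the process therefore coincides with the pair of processes on the hypergraphs
\begin{equation*}
  \big(V_1,\ (e\cap V_1)_{e\cap V_1\neq\emptyset}\big)\qquad\text{and}\qquad\big(V_2,\ (e)_{e\subset V_2}\big).
\end{equation*}
If $t<h/m$, the probability of more than $Lh$ arrivals in $[0,Lt]$ tends to $0$. The two evolutions never differ by more than the number of arrivals, so their expectations at time $Lt$ differ by $o(L)$. The induction hypothesis, applied to the two smaller hypergraphs, shows that $\Phi_t(x)=\Phi'_t(x)$ for all $t<h/m$.

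By continuity and the semigroup property, the trajectories $\Phi_\cdot(x)$ and $\Phi'_\cdot(x)$ cannot first separate at a nonconstant state. Hence
\begin{equation}\label{eq:continue}
  \text{if $\Phi_s(x)$ is nonconstant for all $s\in[0,t]$, then $\Phi_t(x)=\Phi'_t(x)$.}
\end{equation}

\emph{Step~3: constant states.} The maps $T_e$ are monotone and commute with constants. By the Markov property, $\Exp[\min_vc^0_v(t)]$ is thus superadditive in $t$, and $\Exp[\max_vc^0_v(t)]$ is subadditive. Both lie in $[0,mt]$. After division by $t$, they converge to constants $a\leq b$. By~\eqref{eq:conc}, both $\Phi_t(0)$ and $\Phi'_t(0)$ have smallest coordinate $at$ and largest coordinate $bt$.

If $a=b$, then $\Phi_t(0)=\Phi'_t(0)$. If $a<b$, then $\Phi_s(0)$ is nonconstant for every $s>0$. For $0<s<t$, \eqref{eq:continue} gives $\Phi_t(0)=\Phi'_{t-s}(\Phi_s(0))$, and then by~\eqref{eq:lip},
\begin{equation*}
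  \|\Phi_t(0)-\Phi'_t(0)\|\leq\|\Phi_s(0)-\Phi'_s(0)\|\leq2ms.
\end{equation*}
Letting $s\to0$, we find again that $\Phi_t(0)=\Phi'_t(0)$. The two semigroups therefore agree from every constant state. Their trajectories cannot first separate at any state, so $\Phi=\Phi'$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:gap}}
For the Poisson stream, Lemma~\ref{lem:fluid} with $x=0$, $t=1$ and $L=N$ shows that $\Exp[c(N)]/N$ converges. By~\eqref{eq:conc}, $c(N)/N$ converges in $L^1$ to the same limit. Under the coupling of Proposition~\ref{prop:compare}~\eqref{it:couple}, the counters of the other two streams differ from those of the Poisson stream by at most $\sum_e\Delta_e$, whose mean is at most $m\sqrt N$. This proves~\eqref{it:rates}.

Assertion~\eqref{it:peeled} follows from Proposition~\ref{prop:peeled} and $\Exp[o_e(N)]=N$.

For~\eqref{it:gap}, take $B$ and $\eps$ from Lemma~\ref{lem:speed}. In the three streams, $o_e(N)$ is Poisson, binomial or constant, with mean $N$. Chernoff's bound gives $\Prob(o_e(N)>(1+\eps/4)N)\leq\exp(-\eps^2N/48)$. For $e\in E^\circ$ and $N\geq16B^{3/2}$, we deduce that
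\begin{equation*}
  \Prob\big(c_e(N)-o_e(N)<\eps N/4\big)\leq\exp(2-\eps^2N)+\exp(-\eps^2N/48).
\end{equation*}
The announced bound follows with $\delta_k:=\eps^2/50$ and a threshold $N_k$ which depends only on $\eps$. Letting $N\to\infty$ gives $C_e\geq1+\delta_k$. \qed

\section{The phase transition on random hypergraphs}\label{s:random}

\subsection{Proof of Theorem~\ref{theo:order}~(\ref{it:order})}
We begin with the lower bounds. By Theorem~\ref{theo:gap}~\eqref{it:gap}, applied conditionally on the hypergraph, the expected number of keys $e\in E^\circ$ with $c_e(N)-o_e(N)<\delta_kN$ is at most $m\exp(-\delta_kN)=o(m)$. All errors are nonnegative. By Markov's inequality and Proposition~\ref{prop:core}, $\Prob(\err_N(H_{n,m})\geq a)\to1$ for each $a<\delta_k\beta(\lambda)$. The lower bound on the expectation follows.

For the upper bound, let $e$ be the first key of the list, $v$ a uniformly chosen counter of $e$, and $D$ the number of other keys containing $v$. We have $c_e(N)\leq\sum_{f\ni v}o_f(N)$, so the conditional mean of $c_e(N)-o_e(N)$ given the hypergraph is at most $DN$. Fix $r\geq1$. By exchangeability of the keys and Proposition~\ref{prop:peeled},
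\begin{equation}\label{eq:upper}
  \Exp[\err_N(H_{n,m})]\leq\Exp\big[D\ind{e\in E_r}\big]+\Exp\Big[\min\Big(D,\frac{6|\mathcal{N}_r(e)|}{\sqrt N}\Big)\Big].
\end{equation}

We use the standard local description of $H_{n,m}$; see for instance \citet[Section~2]{DGMMPR10}. Any neighbourhood of $e$ of fixed radius converges in law to the corresponding neighbourhood in a random hypertree. In this hypertree each counter has, independently, a Poisson number of child keys with mean $k\lambda$, and each child key brings $k-1$ new counters. In particular $|\mathcal{N}_r(e)|$ is tight. Since $\Exp[D^2]$ is bounded in $n$, the second term of~\eqref{eq:upper} tends to $0$. The event $\{e\in E_r\}$ is determined by $\mathcal{N}_r(e)$, so the first term converges to its value on the hypertree.

On the hypertree, call every counter $0$-alive. Call a counter $(j+1)$-alive if it has a child key whose $k-1$ new counters are all $j$-alive. The probability $x_j$ of being $j$-alive satisfies $x_0=1$ and $x_{j+1}=1-\exp(-k\lambda x_j^{k-1})$, so it decreases to $x(\lambda)$. By induction on $j$, the new counters of a key of $E_j$ are $j$-alive, where all $k$ counters of the root $e$ count as new.

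Write $D=D'+D''$, where $D'$ counts the child keys of $v$ whose new counters are all $(r-1)$-alive. The variables $D'$ and $D''$ are independent and Poisson, with means $y:=k\lambda x_{r-1}^{k-1}$ and $k\lambda-y$. Since $x_r=1-\ee^{-y}\geq y\ee^{-y}$,
\begin{equation*}
  \Exp\big[D\ind{D'\geq1}\big]=y+(k\lambda-y)x_r=y\ee^{-y}+k\lambda x_r\leq(1+k\lambda)x_r.
\end{equation*}
The other $k-1$ counters of $e$ are $r$-alive independently. Therefore
\begin{equation*}
  \limsup\Exp[\err_N(H_{n,m})]\leq(1+k\lambda)x_r^k,
\end{equation*}
and we conclude by letting $r\to\infty$. \qed

\subsection{Proof of Theorem~\ref{theo:order}~(\ref{it:jump})}
For $m<m^*$ the core is empty, so the long-run error is $0$ by Theorem~\ref{theo:gap}~\eqref{it:peeled}. Distinct keys are peeled through distinct counters, so $m^*\leq n+1\leq2n$.

We recall the usual first moment argument which rules out small cores. A core with $j$ keys covers at most $s:=\lfloor kj/2\rfloor$ counters. For $1\leq j\leq n/k$, the probability that some $j$ keys of $H_{n,2n}$ are contained in a set of $s$ counters is at most
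\begin{equation*}
  \binom{2n}{j}\binom{n}{s}\Big(\frac sn\Big)^{kj}\leq\Big(\frac{2\ee n}{j}\Big)^j\Big(\frac{\ee kj}{2n}\Big)^{kj/2}=\Big(K\Big(\frac jn\Big)^{k/2-1}\Big)^j,
\end{equation*}
where $K:=2\ee(\ee k/2)^{k/2}$. Since $k\geq3$, we can choose $\alpha\in(0,1/k]$ with $K\alpha^{k/2-1}\leq1/2$. For $j\leq\alpha n$ the bound is at most $2^{-j}$, and for fixed $j$ it tends to $0$. By dominated convergence, its sum over $1\leq j\leq\alpha n$ tends to $0$.

With probability tending to $1$, the core of $H_{n,m^*}$ therefore has more than $\alpha n\geq\alpha m^*/2$ keys. On this event, Theorem~\ref{theo:gap}~\eqref{it:gap} gives $\err_\infty(H_{n,m^*})\geq a_k:=\alpha\delta_k/2$. \qed

\appendix
\section{Complements on streams and peeled keys}\label{app}

\subsection{Comparison of the streams}
The second assertion below is the classical Poisson comparison for monotone functionals; see \citet[Chapter~5]{MU05}.

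\begin{proposition}[Comparison with the Poisson stream]\label{prop:compare}
Consider any of the three streams.
\begin{enumerate}
  \item\label{it:couple} It can be coupled with the Poisson stream so that, for each key $e$, the two sets of arrival times differ by $\Delta_e$ points, with $\Exp[\Delta_e]\leq\sqrt N$.
  \item\label{it:monotone} Let $F\geq0$ depend only on the arrivals of a fixed set of $p$ keys, and assume that $F$ does not increase when arrivals are added. Then $\Exp[F]\leq2^p\,\Exp^{\Poi}[F]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the balanced stream, give each key $e$ an infinite sequence of independent uniform times in $[0,N]$. The first $N$ terms produce the balanced stream. The first $K_e$ terms produce the Poisson stream, if the $K_e$ are independent Poisson variables with mean $N$. Then $\Exp[\Delta_e]=\Exp|K_e-N|\leq\sqrt N$.

For the uniform stream, take one sequence of independent uniform points in $E\times[0,N]$. Use its first $Nm$ terms for the uniform stream, and its first $K$ terms for the Poisson stream, where $K$ is Poisson with mean $Nm$. Then $\Exp[\Delta_e]=\Exp|K-Nm|/m\leq\sqrt N$.

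For~\eqref{it:monotone}, we may assume $p\geq1$. Consider the event that $K_e\leq N$ for the $p$ keys in the first case, or that $K\leq Nm$ in the second. This event is independent of the sequences. It has probability at least $2^{-p}$, because an integer mean of a Poisson law is also a median. On this event, the value of $F$ for the Poisson stream is at least its value for the other stream.
\end{proof}

\subsection{Keys outside the core}
The following is a quantitative form of \citet[Lemma~5]{FK23a}, and we follow their argument.

\begin{proposition}[Error of a peeled key]\label{prop:peeled}
For each of the three streams, if $e\notin E_r$, then
\begin{equation*}
  \Exp[c_e(N)-o_e(N)]\leq6\,|\mathcal{N}_r(e)|\sqrt N.
\end{equation*}
\end{proposition}

\begin{proof}
For each key $g$, set $M_g:=\sup_{t\leq N}|o_g(t)-t|$ and $X_g:=\sup_{t\leq N}(c_g(t)-t)$. Doob's inequality gives $\Exp^{\Poi}[M_g]\leq2\sqrt N$. By Proposition~\ref{prop:compare}~\eqref{it:couple}, $\Exp[M_g]\leq3\sqrt N$ for all three streams.

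A key $g$ outside the core has a counter $v$ whose other keys are all deleted in strictly earlier rounds. Fix $t\leq N$. If no other key has raised $v$ by time $t$, then $c_g(t)\leq o_g(t)\leq t+M_g$. Otherwise, let $s\leq t$ be the last time at which a key $f\neq g$ raised $v$. Then $c_v(s)=c_f(s)$, and
\begin{equation*}
  c_g(t)\leq c_v(t)\leq c_f(s)+o_g(t)-o_g(s)\leq t+X_f+2M_g.
\end{equation*}
Thus either $X_g\leq2M_g$, or $X_g\leq2M_g+X_f$ for an adjacent key $f$ deleted earlier.

Iterating from $e$ produces a chain of at most $r$ distinct keys, all in $\mathcal{N}_r(e)$. Hence $X_e\leq2\sum_{g\in\mathcal{N}_r(e)}M_g$. We conclude by taking expectations, since $\Exp[o_e(N)]=N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ben~Mazziane et~al.(2022)]{BAN22}
Y.~Ben~Mazziane, S.~Alouf and G.~Neglia.
A formal analysis of the Count-Min sketch with conservative updates.
arXiv:2203.14549 (2022).

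\bibitem[Ben~Mazziane and Marfoq(2024)]{BM24}
Y.~Ben~Mazziane and O.~Marfoq.
Count-Min sketch with conservative updates: worst-case analysis.
arXiv:2405.12034 (2024).

\bibitem[Bianchi et~al.(2012)]{BDLS12}
G.~Bianchi, K.~Duffy, D.~Leith and V.~Shneer.
Modeling conservative updates in multi-hash approximate count sketches.
In \emph{24th International Teletraffic Congress} (2012).

\bibitem[Cohen and Matias(2003)]{CM03}
S.~Cohen and Y.~Matias.
Spectral Bloom filters.
In \emph{Proceedings of ACM SIGMOD} (2003).

\bibitem[Cormode and Muthukrishnan(2005)]{CM05}
G.~Cormode and S.~Muthukrishnan.
An improved data stream summary: the count-min sketch and its applications.
\emph{J. Algorithms} \textbf{55}, 58--75 (2005).

\bibitem[Dietzfelbinger et~al.(2010)]{DGMMPR10}
M.~Dietzfelbinger, A.~Goerdt, M.~Mitzenmacher, A.~Montanari, R.~Pagh and M.~Rink.
Tight thresholds for cuckoo hashing via XORSAT.
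In \emph{Proceedings of ICALP} (2010). arXiv:0912.0287.

\bibitem[Estan and Varghese(2002)]{EV02}
C.~Estan and G.~Varghese.
New directions in traffic measurement and accounting.
In \emph{Proceedings of ACM SIGCOMM} (2002).

\bibitem[Fusy and Kucherov(2023a)]{FK23a}
\'E.~Fusy and G.~Kucherov.
Phase transition in count approximation by Count-Min sketch with conservative updates.
In \emph{Proceedings of CIAC} (2023). Section and lemma numbers refer to arXiv:2203.15496.

\bibitem[Fusy and Kucherov(2023b)]{FK23b}
\'E.~Fusy and G.~Kucherov.
Count-min sketch with variable number of hash functions: an experimental study.
In \emph{Proceedings of SPIRE} (2023). arXiv:2302.05245.

\bibitem[Janson(2004)]{Jan04}
S.~Janson.
Large deviations for sums of partly dependent random variables.
\emph{Random Structures Algorithms} \textbf{24}, 234--248 (2004).

\bibitem[Last and Penrose(2017)]{LP17}
G.~Last and M.~Penrose.
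\emph{Lectures on the Poisson Process}.
Cambridge University Press (2017).

\bibitem[Lindley(1952)]{Lin52}
D.~V. Lindley.
The theory of queues with a single server.
\emph{Proc. Cambridge Philos. Soc.} \textbf{48}, 277--289 (1952).

\bibitem[Mitzenmacher and Upfal(2005)]{MU05}
M.~Mitzenmacher and E.~Upfal.
\emph{Probability and Computing}.
Cambridge University Press (2005).

\bibitem[Molloy(2005)]{Mol05}
M.~Molloy.
Cores in random hypergraphs and Boolean formulas.
\emph{Random Structures Algorithms} \textbf{27}, 124--135 (2005).

\bibitem[Pittel and Wormald(2005)]{PW05}
B.~Pittel and N.~C. Wormald.
Counting connected graphs inside-out.
\emph{J. Combin. Theory Ser. B} \textbf{93}, 127--172 (2005).

\bibitem[Revuz and Yor(1999)]{RY99}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}, third edition.
Springer (1999).

\bibitem[Vincent(1997)]{Vin97}
J.-M. Vincent.
Some ergodic results on stochastic iterative discrete events systems.
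\emph{Discrete Event Dyn. Syst.} \textbf{7}, 209--232 (1997).

\end{thebibliography}

\end{document}
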